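# Global fixation and escape in the distributed clustering process

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the distributed clustering process, each vertex repeatedly sends all its resource to the richest vertex of its closed neighbourhood. Hilário, Louidor, Newman, Rolla, Sheffield and Sidoravicius proved that, for translation-invariant initial data on $\mathbb Z^d$, the flow at each vertex stops. Resources may nevertheless escape to infinity. We prove that none escapes for any i.i.d. initial law on $\mathbb Z^2$. For discrete laws we prove this in every dimension, with exponential tails and without translation invariance. Conversely, for $d\ge3$ we construct a translation-invariant field of finite mean from which all resource escapes. This answers two questions of van den Berg, Hilário and Holroyd.

## 1. Introduction

### The model

Let $G$ be a countable graph whose closed neighbourhoods $N[x]$ have at most $\Delta$ vertices, where $\Delta\ge2$. Write $B(x,r)$ for the closed ball of radius $r$, and $V(r)=\sup_x|B(x,r)|$.

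Each vertex starts with an amount $C_0(x)\in[0,\infty)$. Let $O_n=\{x:C_n(x)>0\}$ be the set of *occupied* vertices. At time $n$, each $y\in O_n$ chooses $a_n(y)$ uniformly among the maximizers of $C_n$ on $N[y]$. Ties are broken by i.i.d. variables indexed by $(y,n)$ and independent of $C_0$. Then
$$E_n(x)=\{y\in O_n:a_n(y)=x\},\qquad C_{n+1}(x)=\sum_{y\in E_n(x)}C_n(y).$$

A vertex is *active* if it is occupied and has an occupied neighbour. Let $A_n$ be the set of active vertices. Both $O_n$ and $A_n$ decrease with $n$. Nothing enters or leaves $x$ from time
$$\tau(x)=\inf\{n:x\notin A_n\}$$
onwards. Let $\sigma(x)\in[0,\infty]$ be the time from which the resource that started at $x$ no longer moves, with $\sigma(x)=0$ if $C_0(x)=0$.

*Local fixation* means that each vertex sends resource to a neighbour only finitely often. *Global fixation* is the stronger property that $\tau(x)$ and $\sigma(x)$ are finite for all $x$. Under global fixation, the final amount $C_\infty(x)$ is the sum of $C_0$ over the *final cluster* $\mathcal S(x)$, the set of vertices whose resource ends at $x$. For translation-invariant data on $\mathbb Z^d$, the mass-transport principle then gives *conservation*: $\mathbb E C_\infty(0)=\mathbb E C_0(0)$.

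### Previous results

Coffman, Courtois, Gilbert and Piret [1] introduced the model and analysed it on $\mathbb Z$. Van den Berg and Meester [2] proved local fixation for a class of integer-valued i.i.d. data. The general result is the following.

**Theorem A** ([4, Theorem 1.1]). *For every translation-invariant initial distribution on $\mathbb Z^d$, local fixation holds almost surely.*

Conservation is Question 3 of [4]. Van den Berg, Hilário and Holroyd [5] observed that it holds for $d=1$. For each $d\ge2$ they constructed a translation-invariant, integer-valued field of infinite mean with $C_\infty\equiv0$. They asked whether the mean must be infinite when the flow follows a forest of one-ended trees (their Question 4), and whether escape is possible with finite mean (their Question 5).

For continuous i.i.d. data on $\mathbb Z^2$, van den Berg and Ermakov [3] reduced conservation to a finite computation by a percolation argument. The computation was too large to perform, and they supported it by Monte Carlo simulation. I know of no earlier proof for this case.

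### New results

A field is *finitely dependent* if, for some $R$, its restrictions to any two sets at distance greater than $R$ are independent.

**Theorem 1.** *Let $C_0$ be a translation-invariant, finitely dependent field on $\mathbb Z^2$, for example i.i.d. with any law on $[0,\infty)$. Then global fixation holds almost surely, and $\mathbb E C_\infty(0)=\mathbb E C_0(0)$.*

No moment or continuity assumption is made. By [5], translation invariance alone would not suffice.

Call $\Sigma\subset[0,\infty)$ *discrete* if $\Sigma\cap[0,t]$ is finite for every $t$.

**Theorem 2.** *Suppose $V(K)<2^K$ for some $K$, as holds on every $\mathbb Z^d$. Let the $C_0(x)$ be independent, with values in a fixed discrete set, and suppose $\sup_x\mathbb P(C_0(x)>t)\to0$ as $t\to\infty$. Then global fixation holds almost surely. Moreover, there are $c,C>0$ such that for all $x$ and $n$,*
$$\mathbb P(\tau(x)>n)+\mathbb P(\sigma(x)>n)+\mathbb P(|\mathcal S(x)|>n)\le Ce^{-cn}.$$

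This covers all integer-valued i.i.d. laws in all dimensions, and every deterministic bounded integer configuration. Discreteness cannot be dropped: the configuration $C_0(x)=2+\tanh x_1$ shifts forever.

**Theorem 3.** *For each $d$ there is $p<\infty$ with the following property. If $C_0$ is an integer-valued field on $\mathbb Z^d$, with arbitrary joint law, and $\sup_x\mathbb E[C_0(x)^p]<\infty$, then global fixation holds almost surely.*

**Theorem 4.** *For each $d\ge3$ there is a translation-invariant field on $\mathbb Z^d$ with $0<\mathbb E C_0(0)<\infty$ and $C_\infty\equiv0$ almost surely. Its support is a forest of one-ended trees, and at every step each occupied vertex sends its resource to its parent.*

Thus for $d\ge3$ the answer to Question 4 of [5] is no, and the answer to Question 5 is yes. I do not settle general non-discrete i.i.d. laws for $d\ge3$, or general translation-invariant fields of finite mean for $d=2$.

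Theorems 1–3 rest on a deterministic lemma, proved in Section 2: vertices whose amounts rise above a given level need disjoint pairs of suppliers.

## 2. The last-crossing lemma

The rules give
$$y\in E_n(x),\ z\in N[y]\quad\Longrightarrow\quad C_n(z)\le C_n(x),\tag{1}$$
and therefore
$$C_{n+1}(x)\le|E_n(x)|\,C_n(x)\le\Delta\, C_n(x).\tag{2}$$
Also $C_n(x)\le\sum_{v\in B(x,n)}C_0(v)$. Let $\mathcal F_n$ be generated by $C_0$ and the tie-breaking variables of times less than $n$.

**Lemma 5.** *Fix $m\le n$ and $t\ge0$. Let $W$ be the set of vertices $x$ such that $C_n(x)>t$ and $C_k(x)\le t$ for some $k\in[m,n)$. There are pairwise disjoint sets $\Pi(x)\subset N[x]\cap A_m$, $x\in W$, each of size at least $2$. Every $y\in\Pi(x)$ satisfies $C_k(y)\le t$ for some $k\in[m,n)$.*

*Proof.* For $x\in W$, let $k(x)$ be the last $k<n$ with $C_k(x)\le t$, and put $\Pi(x)=E_{k(x)}(x)$. The amount at $x$ increases at this step, so $|\Pi(x)|\ge2$ by (2). Since $x$ is occupied, all members of $\Pi(x)$ are then active at time $k(x)\ge m$. By (1), they hold at most $t$ at that time.

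Suppose $y\in\Pi(x)\cap\Pi(x')$. If $k(x)=k(x')$, then $x=a_{k(x)}(y)=x'$. If $k(x)<k(x')=k'$, then $C_{k'}(x)>t\ge C_{k'}(x')$. This contradicts (1), because $x\in N[y]$ and $y\in E_{k'}(x')$. ∎

## 3. Discrete amounts: proofs of Theorems 2 and 3

In this section $V(K)<2^K$, and $C_0$ takes values in a discrete set $\Sigma$. All later amounts are finite sums of elements of $\Sigma$. Let $\nu(t)<\infty$ be the number of values in $(0,t]$ that such sums can take.

For $m\le T$, define the event
$$Q(x;m,T,t)=\big\{x\in A_T,\ \ A_m\cap B(x,K)=A_T\cap B(x,K),\ \ C_m\le t\text{ on }B(x,K)\big\}.$$

**Lemma 6.** *On $Q(x;m,T,t)$, for every $n\in[m,T]$ some $y\in A_n\cap B(x,K)$ has $C_n(y)\le t$.*

*Proof.* Otherwise $A_n\cap B(x,K)$ is contained in the set $W$ of Lemma 5. For $r<K$ this gives
$$2|A_n\cap B(x,r)|\le|A_m\cap B(x,r+1)|=|A_n\cap B(x,r+1)|.$$
Since $x\in A_n$, we get $|B(x,K)|\ge2^K$, a contradiction. ∎

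Call $z\in A_n$ a *pit* at time $n$ if no occupied neighbour is strictly poorer. A pit $z$ is not the unique maximizer on $N[y]$ for any occupied $y\in N[z]$. Each such $y$ therefore chooses $z$ with probability at most $1/2$. Given $\mathcal F_n$, a pit thus becomes empty with probability at least $2^{-\Delta}$, and this event depends only on the choices made in $N[z]$. Put $\theta=1-2^{-\Delta-1}$.

**Lemma 7.** *Let $R=K+\nu(t)$, and let $x_1,\dots,x_s$ have pairwise distances greater than $2R+2$. For any joint law of $C_0$,*
$$\mathbb P\Big(\bigcap_{i=1}^sQ(x_i;m,T,t)\Big)\le\big(2^{V(R)}\theta^{T-m}\big)^s.$$

*Proof.* Let $I_{i,n}$ indicate that $B(x_i,R)$ contains a pit at time $n$. If it does, select one by a fixed rule, and let $\xi_{i,n}$ indicate that it is empty at time $n+1$. Otherwise put $\xi_{i,n}=0$.

Given $\mathcal F_n$, the variables $\xi_{1,n},\dots,\xi_{s,n}$ are independent, and $\mathbb E[2^{-\xi_{i,n}}\mid\mathcal F_n]\le\theta^{I_{i,n}}$. Hence
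$$\mathbb E\prod_{n=m}^{T-1}\prod_{i=1}^s2^{-\xi_{i,n}}\theta^{-I_{i,n}}\le1.$$
A vertex becomes empty at most once, so $\sum_n\xi_{i,n}\le V(R)$.

On $Q(x_i;m,T,t)$, start from the vertex given by Lemma 6 and move to a strictly poorer occupied neighbour as long as possible. This reaches a pit within $\nu(t)$ steps. So $I_{i,n}=1$ for all $n\in[m,T)$, and Markov's inequality finishes the proof. ∎

Let $J=V(K)$. Given times $0=T_0<\dots<T_J$ and levels $t_0,\dots,t_{J-1}$, put
$$H_j(x)=\Big\{\sum_{v\in B(x,K+T_j)}C_0(v)>t_j\Big\},\qquad Q_j(x)=Q(x;T_j,T_{j+1},t_j).$$
If $x\in A_{T_J}$, the $J+1$ sets $A_{T_j}\cap B(x,K)$ are nested, nonempty and of size at most $J$. Two consecutive ones must coincide. Also $C_{T_j}\le t_j$ on $B(x,K)$ unless $H_j(x)$ occurs. Therefore
$$\{x\in A_{T_J}\}\subset\bigcup_{j<J}\big(H_j(x)\cup Q_j(x)\big).\tag{3}$$

**Proof of Theorem 2.** As in [3], the aim is to rule out percolation at a fixed time. Choose $\varepsilon>0$ with $2\Delta^2\varepsilon^{1/(2J)}\le e^{-1}$. Given $T_j$, choose $t_j$ so large that
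$$\sup_x\mathbb P(H_j(x))\le\varepsilon^{V(2K+2T_j)}.$$
Then, with $R=K+\nu(t_j)$, choose $T_{j+1}>T_j$ so that
$$2^{V(R)}\theta^{T_{j+1}-T_j}\le\varepsilon^{V(2R+2)}.$$
Every finite set $S$ contains at least $|S|/V(r)$ points at pairwise distances greater than $r$. Independence and Lemma 7 therefore give, respectively,
$$\mathbb P\Big(\bigcap_{x\in S}H_j(x)\Big)\le\varepsilon^{|S|},\qquad\mathbb P\Big(\bigcap_{x\in S}Q_j(x)\Big)\le\varepsilon^{|S|}.$$

Put $T=T_J$. If $S\subset A_T$, one of the $2J$ types of event in (3) occurs at $|S|/(2J)$ or more points of $S$. Hence
$$\mathbb P(S\subset A_T)\le2J\,2^{|S|}\varepsilon^{|S|/(2J)}.$$
Let $\mathcal K(x)$ be the component of $x$ in $A_T$, taken to be empty if $x\notin A_T$. At most $\Delta^{2n}$ connected sets of size $n$ contain $x$. So
$$\mathbb P(|\mathcal K(x)|\ge n)\le2Je^{-n}.$$

After time $T$, no resource enters or leaves $\mathcal K(x)$. Whenever $n\ge T$ and $\mathcal K(x)\cap A_n$ is nonempty, its poorest vertex is a pit. The argument of Lemma 7 gives
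$$\mathbb P\big(\mathcal K(x)\cap A_{T+n}\ne\emptyset\mid\mathcal F_T\big)\le2^{|\mathcal K(x)|}\theta^n.$$
By the last two bounds, $\zeta(x)=\inf\{n\ge T:\mathcal K(x)\cap A_n=\emptyset\}$ has an exponential tail, uniformly in $x$. The theorem now follows from
$$\tau(x)\le\zeta(x),\qquad\sigma(x)\le\max_{y\in B(x,T)}\zeta(y),\qquad|\mathcal S(x)|\le V(T)\big(1+|\mathcal K(x)|\big).\qquad∎$$

**Proof of Theorem 3.** For an integer $h\ge2$, take
$$t_j=hV(K+T_j),\qquad T_{j+1}=T_j+2^{\Delta+1}\big(V(K+t_j)+h\big).$$
Here $\nu(t_j)=t_j$, so Lemma 7 gives $\mathbb P(Q_j(x))\le e^{-h}$. The function $V$ grows polynomially, and $J$ depends only on $d$. Hence $T:=T_J\le h^\alpha$ for some $\alpha=\alpha(d)$.

Fix a vertex $v$. If $C_0\le h$ on $B(v,K+2T)$, then no $H_j(x)$ with $x\in B(v,T)$ occurs. By (3),
$$\mathbb P\big(A_T\cap B(v,T)\ne\emptyset\big)\le JV(T)e^{-h}+V(K+2T)\,h^{-p}\sup_x\mathbb E[C_0(x)^p].$$
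For $p>d\alpha$ this tends to $0$ as $h\to\infty$. When $A_T\cap B(v,T)$ is empty, both $\tau(v)$ and $\sigma(v)$ are at most $T$. ∎

## 4. A deterministic barrier

We now allow arbitrary real amounts and fix one realization of the process. We show that a region with few active boundary vertices limits the amounts that can ever cross an edge deep inside it.

Fix a time $m$, a finite vertex set $\Lambda$ and an integer $F\ge0$ such that
$$\text{at most }F\text{ vertices of }A_m\setminus\Lambda\text{ have a neighbour in }\Lambda.\tag{4}$$

**Lemma 8.** *Let $m\le j\le n$ and $t\ge0$, and suppose $O_j\cap\Lambda=O_{n+1}\cap\Lambda$. Then at most $F$ vertices $x\in\Lambda$ satisfy both $C_n(x)>t$ and $C_h(x)\le t$ for some $h\in[j,n)$.*

*Proof.* Let $W$ be the set of these vertices, and let $U=\{x\in\Lambda:0<C_n(x)\le t\}$. Apply Lemma 5 on $[j,n]$ and put
$$Y=\bigcup_{x\in W}\Pi(x),\qquad Y'=\bigcup_{x\in U}E_n(x).$$
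Then $|Y|\ge2|W|$. Every vertex of $U$ is still occupied at time $n+1$, so $|Y'|\ge|U|$.

At time $n$, the closed neighbourhood of each vertex of $Y$ contains an amount greater than $t$. By (1), this is true of no vertex of $Y'$. So $Y\cap Y'=\emptyset$ and $Y'\cap\Lambda\subset U$.

A vertex of $Y\cap\Lambda$ is still occupied at time $n$, and it held at most $t$ at some time in $[j,n)$. It therefore lies in $W\cup U$. Finally, (4) gives $|(Y\cup Y')\setminus\Lambda|\le F$. Altogether,
$$2|W|+|U|\le|W|+|U|+F.\qquad∎$$

For an edge $e=\{y,y'\}$, put
$$\mu_n=\mu_n(e)=\min\{C_n(y),C_n(y')\}.$$
Any amount sent across $e$ at time $n$ equals $\mu_n$. By (2), $\mu_{n+1}\le\Delta\mu_n$.

Call $e$ *tied* at time $n$ if $C_n(y)=C_n(y')>0$ and no vertex of $N[y]\cup N[y']$ is richer. Say that $e$ *stalls* at time $n$ if it is tied and $a_n(y)\ne a_n(y')$.

The next lemma shows that a record value of $\mu$ requires many nearby vertices to have held comparable amounts.

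**Lemma 9.** *Suppose $e$ never stalls at $k$ consecutive times, where $k\ge1$, and put $\lambda=2\Delta k$. Let $n>m$, $c=\mu_n$ and $\ell\ge0$. Suppose that $\mu_h\le c$ for all $h\in[m,n]$, and that $\mu_m<c\lambda^{-\ell}$. Then there are a time $j\in(m,n]$ and a connected set $\Gamma\supset e$ of $\ell+2$ vertices such that:*

1. *$C_j\ge c\lambda^{-\ell}$ on $\Gamma$;*
2. *each vertex of $\Gamma\setminus e$ holds at most $c$ at some time in $[j,n]$.*

*Proof.* We use induction on $\ell$. For $\ell=0$, take $\Gamma=e$ and $j=n$.

Let $(\Gamma,j)$ be given for $\ell-1$. Put $b=c\lambda^{-(\ell-1)}$ and $\beta=b/\lambda$, so that $\mu_m<\beta$. Call $h\in[m,j)$ *successful* if $C_h\ge\beta$ on $\Gamma$ and some $z\notin\Gamma$ adjacent to $\Gamma$ has $\beta\le C_h(z)\le c$. In that case $h>m$, because $\mu_h\ge\beta$, and the pair $(\Gamma\cup\{z\},h)$ has the required properties.

Suppose no time is successful. We prove the following for $i=0,\dots,k$:
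$$j-i>m,\qquad C_{j-i}\ge b\Big(1-\frac{i}{2k}\Big)\text{ on }\Gamma,\qquad e\text{ stalls at all times in }[j-i,j).\tag{5}$$
The case $i=k$ contradicts the hypothesis on stalls.

The case $i=0$ is given. Assume (5) for some $i<k$, and put $h=j-i-1\ge m$. Since $C_{h+1}\ge b/2$ on $\Gamma$, (2) gives $C_h\ge b/(2\Delta)\ge\beta$ on $\Gamma$. In particular $h>m$.

Let $X=\{x\in\Gamma:C_h(x)\le c\}$. For $x\in X$, let $\pi(x)$ be a member of $E_h(x)$ with the largest amount at time $h$. Then
$$\beta\le C_{h+1}(x)/\Delta\le C_h(\pi(x))\le C_h(x)\le c.$$
Since $h$ is not successful, $\pi(x)$ lies in $\Gamma$, and hence in $X$. As $a_h(\pi(x))=x$, the map $\pi$ is a permutation of the finite set $X$, with inverse $a_h|_X$. Summing $C_h(\pi(x))\le C_h(x)$ over $X$ shows that each of these inequalities is an equality.

Any other member $z$ of $E_h(x)$ lies outside $X$, because $a_h$ is injective on $X$. By (1) it has $C_h(z)\le c$, so it lies outside $\Gamma$. Since $h$ is not successful, $C_h(z)<\beta$. Thus for $x\in X$,
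$$C_h(x)=C_h(\pi(x))\ge C_{h+1}(x)-\Delta\beta=C_{h+1}(x)-\frac b{2k}.$$
On $\Gamma\setminus X$ we have $C_h>c\ge b$. This proves the lower bound in (5) for $i+1$.

Each $x\in X$ satisfies $C_h(a_h(x))=C_h(x)$, so it has no richer neighbour. Since $\mu_h\le c$, a poorer endpoint of $e$ lies in $X$. The two endpoints therefore hold equal amounts, both lie in $X$, and $e$ is tied. Since $a_h$ is injective on $X$, the edge stalls at time $h$. This proves (5) for $i+1$. ∎

**Proposition 10.** *Assume (4). Let $e=\{y,y'\}$ be an edge with $B(y,F+2)\subset\Lambda$ that never stalls at $k$ consecutive times. Then*
$$\sup_{n\ge m}\mu_n(e)\le(2\Delta k)^\kappa\,\mu_m(e),$$
*where $\kappa$ depends only on $F$ and $|\Lambda|$.*

*Proof.* We may assume $\mu_m>0$. Put
$$\lambda=2\Delta k,\qquad\ell=F+1,\qquad M=\Delta\lambda^\ell,\qquad N=2|\Lambda|2^{|\Lambda|}+1.$$
We show that $\sup_{n\ge m}\mu_n\le M^N\mu_m$, which gives the claim with $\kappa=(F+2)N$.

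Suppose not. For $1\le i\le N$, let $n_i$ be the first time after $m$ at which $\mu$ exceeds $M^i\mu_m$. Put $n_0=m$ and $c_i=\mu_{n_i}$. Then $\mu\le c_i$ on $[m,n_i]$, and $c_i\le\Delta M^i\mu_m$. For $i\ge1$ it follows that
$$c_i\lambda^{-\ell}>\Delta M^{i-1}\mu_m\ge c_{i-1}\ge\mu_m.$$
Lemma 9 at time $n_i$ gives a pair $(\Gamma_i,j_i)$ with $C_{j_i}>c_{i-1}$ on $\Gamma_i$. The set $\Gamma_i$ is connected, contains $y$ and has $F+3$ vertices, so $\Gamma_i\subset\Lambda$. Since $\mu_{j_i}>c_{i-1}$, we also have $n_{i-1}<j_i\le n_i$.

The pairs $(\Gamma_i,|O_{j_i}\cap\Lambda|)$ take at most $|\Lambda|2^{|\Lambda|}$ values. So three indices $u<v<w$ give the same pair. Since $O_n$ decreases and $j_u<j_v<j_w$, we obtain
$$O_{j_u}\cap\Lambda=O_{j_v+1}\cap\Lambda.$$
Consider the $F+1$ vertices of $\Gamma_u\setminus e=\Gamma_v\setminus e$. Each holds at most $c_u$ at some time in $[j_u,n_u]\subset[j_u,j_v)$. Each holds more than $c_{v-1}\ge c_u$ at time $j_v$. This contradicts Lemma 8. ∎

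## 5. The plane: proof of Theorem 1

Here $\Delta=5$. We use the mass-transport principle: $\mathbb E\sum_xf(0,x)=\mathbb E\sum_xf(x,0)$ for a nonnegative random function $f$ whose law is invariant under simultaneous translations.

**Step 1: stalls are short.** We begin with an estimate from [2], applied to ties in the manner of [4, Lemma 2.2]. Mass transport gives $\mathbb E|E_n(y)|=\mathbb P(y\in O_n)$. Also, $E_n(y)$ is nonempty exactly when $y\in O_{n+1}$. Hence
$$\sum_n\mathbb P(|E_n(y)|\ge2)\le\sum_n\big(\mathbb P(y\in O_n)-\mathbb P(y\in O_{n+1})\big)\le1.$$
If $e=\{y,y'\}$ is tied at time $n$, then given $\mathcal F_n$ both endpoints choose $y$ with probability at least $1/25$. This has two consequences. First,
$$\sum_n\mathbb P(e\text{ is tied at time }n)\le25.\tag{6}$$
Second, the conditional probability of a stall is always at most $24/25$. Let $k(e)$ be the least $k\ge1$ such that $e$ never stalls at $k$ consecutive times. Summing over the starting time of a run of stalls gives
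$$\mathbb P(k(e)>k)\le25\,(24/25)^k.\tag{7}$$

Suppose a vertex is active forever. Then some edge at that vertex has both endpoints occupied forever. By Theorem A, both endpoints eventually choose themselves, so the edge is tied at all large times. By (6), this has probability zero. Thus $\tau(x)<\infty$ almost surely, and $\mathbb P(0\in A_n)\to0$. Fix $m$ with $\mathbb P(0\in A_m)\le1/10$.

**Step 2: good vertices.** Let $r\ge9$ be an integer and let $t>0$. Call $y$ *good* if $C_m(y)\le t$ and at most $r-2$ of the $4(r+1)$ vertices at distance $r+1$ from $y$ belong to $A_m$. Otherwise call $y$ *bad*.

Apply Proposition 10 with $\Lambda=B(y,r)$ and $F=r-2$. It shows that every amount sent to a neighbour by a good vertex $y$, at any time $n\ge m$, is at most
$$Y(y)=t\max_{e\ni y}\,(10k(e))^\kappa,$$
where $\kappa$ depends only on $r$. We define $Y(y)$ by this formula for all $y$. Its law does not depend on $y$, and $\mathbb E[Y(0)^2]<\infty$ by (7).

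**Step 3: bad components are small.** The field $(C_m(x),\mathbf 1_{\{x\in A_m\}})$ is a finite-range function of $C_0$ and the tie-breaking variables. It is therefore finitely dependent, with a range $R_0$ that does not depend on $r$ or $t$. Colour $\mathbb Z^2$ with $\chi=(R_0+1)^2$ colours so that distinct vertices of the same colour are at distance greater than $R_0$.

Put $s=4(r+1)$. The expected number of vertices of $A_m$ at distance $r+1$ from $y$ is at most $s/10$, whereas $r-1\ge s/5$. This comparison is where we use $d=2$. If the number is at least $r-1$, then the count in some colour class exceeds its mean by at least $s/(10\chi)$. Hoeffding's inequality gives
$$\mathbb P(y\text{ is bad})\le\chi e^{-s/(50\chi^2)}+\mathbb P(C_m(0)>t).$$

Tile $\mathbb Z^2$ by $r\times r$ blocks, indexed by $\mathbb Z^2$, and call a block bad if it contains a bad vertex. Choose $r\ge R_0$ large, and then $t$ large, so that a block is bad with probability at most $50^{-25}$.

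Blocks whose indices are congruent modulo $5$ have independent states. So any $n$ given blocks are all bad with probability at most $50^{-n}$. At most $25^n$ connected sets of $n$ blocks contain a given block. Hence the component of bad vertices containing $0$ has an exponential size tail.

Let $\varrho\ge1$ be the least integer such that this component, which may be empty, lies in $B(0,\varrho-1)$. Put $Z=\max_{y\in B(0,\varrho)}Y(y)$. Since $\varrho$ has an exponential tail, Cauchy–Schwarz gives
$$\mathbb EZ\le\sum_{y\in\mathbb Z^2}\mathbb P(\varrho\ge|y|_1)^{1/2}\,\mathbb E[Y(0)^2]^{1/2}<\infty.$$

**Step 4: no escape.** Let $\mathcal E_n$ be the event that $0\in O_n$ and the resource located at $0$ at time $n$ moves infinitely often. On $\mathcal E_n$ we have $0\in A_n$.

By Step 1, this resource visits infinitely many vertices. The first good vertex it visits from time $n$ on lies in $B(0,\varrho)$, and it later leaves that vertex. Resources that have merged never separate. So Step 2 gives $C_n(0)\le Z$ almost surely on $\mathcal E_n$, for every $n\ge m$.

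Let each $v$ with $\sigma(v)=\infty$ transport mass $C_0(v)$ to the location of its resource at time $n$. Then, for $n\ge m$,
$$\mathbb E[C_0(0);\,\sigma(0)=\infty]=\mathbb E[C_n(0);\,\mathcal E_n]\le\mathbb E[Z;\,0\in A_n].$$
The right side tends to $0$ by dominated convergence. Since $C_0(0)>0$ whenever $\sigma(0)=\infty$, we conclude that $\sigma(0)<\infty$ almost surely. This proves global fixation, and conservation follows by mass transport. ∎

## 6. Escape with finite mean: proof of Theorem 4

As in [5], the resource will flow along an induced forest. There, each vertex starts with its number of descendants, which makes the mean infinite. Here the long paths that carry large amounts start with small ones, and are filled by tributaries at every vertex.

### Gadgets

Consider a finite rooted tree with positive vertex weights. Let $f_x(n)$ be the total weight of the descendants of $x$ at distance $n$, so that $f_x(0)$ is the weight of $x$. This is the amount at $x$ at time $n$ if every vertex always sends to its parent.

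Call the tree a *gadget* if:

- **(i)** $f_y(n)>f_x(n)$ whenever $y$ is the parent of $x$ and $f_x(n)>0$;
- **(ii)** the *output* $g=f_{\mathrm{root}}$ decreases strictly until it reaches $0$.

Write $\gamma=g(0)$ for the root weight, $S=\sum_ng(n)$ for the total weight, and $D$ for the number of nonzero terms of $g$. A single vertex is a gadget. We use two operations.

**Pipes.** Give the root a new parent of weight greater than $\gamma$. The result is a gadget, by (ii). Repeating this, we can append a path of any length, called a *pipe*, with increasing weights in $(\gamma,2\gamma)$.

**Combs.** Take a path $x_1,\dots,x_L$, called the *spine*, in which $x_{i+1}$ is the parent of $x_i$. Give it weights $\beta(1)<\dots<\beta(L)$ in $(\gamma,2\gamma)$. Make each $x_i$ the parent of the root of its own copy of the gadget.

Take also an *auxiliary path* of $D$ vertices, with weight $h(n)=\sum_{j\ge n}g(j)$ at distance $n$ from its root. This path is a gadget with output $h$. Finally, add a root $\rho$ of weight $3S$, whose children are $x_L$ and the root of the auxiliary path.

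**Lemma 11.** *The comb is a gadget, and its output has $L+D+1$ nonzero terms.*

*Proof.* Put $\beta(i)=0$ for $i\le0$ and $g(j)=0$ for $j<0$. Then
$$f_{x_i}(n)=\beta(i-n)+\sum_{j=n-i}^{n-1}g(j).$$
This exceeds $g(n)$ whenever $g(n)>0$, since $\beta(i)>g(0)$ and $g(n-1)>g(n)$ for such $n\ge1$. Next,
$$f_{x_{i+1}}(n)-f_{x_i}(n)=\beta(i+1-n)-\beta(i-n)+g(n-i-1).$$
This is positive for $n\le i$. For $n>i$ it is positive whenever $f_{x_i}(n)>0$, because then $g(n-i)>0$.

Finally, $f_\rho(0)=3S>\beta(L)+S=f_\rho(1)$, and
$$f_\rho(n+1)=f_{x_L}(n)+h(n)=\beta(L-n)+\sum_{j\ge n-L}g(j).$$
The right side decreases strictly until it vanishes at $n=L+D$. This proves (ii). A child $x$ of $\rho$ with $f_x(n)>0$ has $f_x(n)\le f_\rho(n+1)<f_\rho(n)$, which completes (i). ∎

### Embedding in $\mathbb Z^3$

Put $w_1=4$, and for $k\ge1$ define
$$q_k=2^kw_k,\qquad b_k=4q_k^2,\qquad w_{k+1}=2q_kw_k+10,$$
$$L_k=b_{k+1}-b_k-2,\qquad P_k=3q_kw_k+8.$$
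Then $w_k$ and $L_k$ are even, $P_k\le2^{-k}b_k$, and $b_k\le4^{-k-2}b_{k+1}$.

We construct gadgets $G_k$ with parameters $\gamma_k,S_k,D_k$, where $D_k\le2b_k$. Each $G_k$ is an induced subtree of $\mathbb Z^3$, rooted at the origin and contained in $[0,b_k-2]\times[0,w_k-4]^2$. Let $G_1$ be a single vertex of weight $1$.

To obtain $G_{k+1}$, append a pipe of $P_k$ vertices to $G_k$, form a comb with spine length $L_k$, and append one more pipe. We embed the parts as follows, omitting the index $k$.

1. The spine is $\{(i,0,0):0\le i<L\}$, directed towards $\rho=(-1,0,0)$.

2. For even $i\in[0,L)$, define $0\le u<2q$ and $0\le v<q$ by $i/2\equiv u+2qv\pmod{2q^2}$. Place the copy $G_k+(i,\,uw+2,\,vw+7)$. Its pipe lies in the plane with first coordinate $i$, and follows straight segments through
$$(uw+1,vw+7),\ (uw,vw+7),\ (uw,5),\ (0,5),\ (0,3),\ (H,3),\ (H,1),\ (0,1),$$
where $H=(3q-u-v)w/2$. This pipe has $3qw+8=P$ vertices, whatever $u$ and $v$ are.

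3. The copies and pipes for the odd spine vertices are the images of those in item 2 under $(x,y,z)\mapsto(x+1,y,-z)$.

4. The auxiliary path is $(-1,-1,0),(-1,-2,0),(0,-2,0),(1,-2,0),\dots$. It has $D+P\le3b\le L$ vertices.

5. The last pipe follows straight segments through $(-2,0,0)$, $(-3,0,0)$, $(-3,-2,0)$, $(-3,-2,-qw-3)$. It has at most $P$ vertices.

There are no overlaps or unintended adjacencies, for the following reasons. In item 2, copies with equal $(u,v)$ are shifted by multiples of $b$, and copies with different $(u,v)$ are separated in the last two coordinates. Their pipes are induced paths in distinct even planes. Apart from its first vertex, each such pipe stays in $\{y\equiv0\bmod w\}\cup\{z\le5\}$, which is at distance at least $2$ from these copies. Item 2 lies in $\{z\ge1\}$ and item 3 in $\{z\le-1\}$. The spine and items 2 and 3 lie in $\{x\ge0,\ y\ge0\}$. Items 4 and 5 are at distance at least $2$ from this set and from each other.

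After translating its root to the origin, the new gadget lies in
$$[0,L+b]\times[0,2qw+6]^2=[0,b_{k+1}-2]\times[0,w_{k+1}-4]^2.$$
Also $D_{k+1}\le D_k+2P_k+L_k+1\le2b_{k+1}$. This completes the induction.

### Weight and volume

Put $\Omega_k=b_kw_k^2$. Then
$$1\le\frac{\Omega_{k+1}}{L_k\Omega_k}=\frac{b_{k+1}}{L_k}\Big(1+\frac5{q_kw_k}\Big)^2=1+O(2^{-k}).\tag{8}$$
Let $S_k'\le S_k+2P_k\gamma_k$ be the weight of $G_k$ with its pipe. Adding up the parts gives
$$L_kS_k'\le S_{k+1}\le L_k(S_k'+4\gamma_k)+(D_k+7P_k+3)S_k',\qquad\gamma_{k+1}\le6S_k'.$$
In particular $\gamma_{k+1}\le6S_{k+1}/L_k$, so $\gamma_k=O(S_k/b_k)$. Using $P_k\le2^{-k}b_k$ and $D_k\le2b_k$, we obtain
$$S_{k+1}\le\big(1+O(2^{-k})\big)L_kS_k.$$
With (8), this shows that $\sup_kS_k/\Omega_k<\infty$.

### The invariant limit

Repeat $G_k$ periodically along $b_k\mathbb Z\times(w_k\mathbb Z)^2$, put amount $0$ elsewhere, and apply a uniform random shift. The copies are pairwise non-adjacent. This defines a translation-invariant law $\mathbb P_k$ of mean $S_k/\Omega_k$. By (8), the density of copies of $G_1$ under $\mathbb P_k$ is bounded below, uniformly in $k$.

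For $j<k$, copies of $G_{j+1}$ have density at most $1/\Omega_{j+1}$. Each has $O(L_jP_j)$ vertices outside its copies of $G_j$, so these vertices have density $O(P_j/\Omega_j)=O(2^{-j})$. Summing over levels, the occupied vertices outside all copies of $G_j$ have density $O(2^{-j})$, uniformly in $k>j$.

Each $G_j$ uses finitely many weights. Hence the laws $\mathbb P_k$ are tight when the countable set of all weights, together with $0$, has the discrete topology. Let $\mathbb P$ be a subsequential limit in the product topology. It is translation-invariant, and the probabilities of all events depending on finitely many sites converge. The density bound and Fatou's lemma give $0<\mathbb EC_0(0)<\infty$.

Under $\mathbb P_k$, property (i) and induction on $n$ show that $C_n(x)=f_x(n)$ at tree vertices at distance greater than $2n$ from the roots of the copies of $G_k$. Each occupied vertex at distance greater than $2n+1$ from these roots sends to its parent, which is strictly richer and is the unique maximizer. The roots have density $1/\Omega_k\to0$.

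Under $\mathbb P$, define the parent of an initially occupied vertex to be its richest neighbour at time $0$. The following local properties pass to the limit and hold almost surely:

- the parent is unique and strictly richer;
- of any two adjacent occupied vertices, one is the parent of the other;
- at every step, each occupied vertex sends its resource to its parent.

The support is thus a forest, since the poorest vertex of a cycle would have two parents. Every vertex of the forest has an infinite line of ancestors. By Theorem A, every vertex eventually stops sending, so it becomes empty. Hence $C_\infty\equiv0$. A vertex with a descendant at distance $n$ is occupied at time $n$. So every vertex has finitely many descendants, and all the trees are one-ended.

For $d>3$, put a copy of this field on each layer $\mathbb Z^3\times\{z\}$ with $z\in\xi+2\mathbb Z^{d-3}$, where $\xi$ is independent and uniform on $\{0,1\}^{d-3}$. Leave the other layers empty. The layers evolve separately, so this field has the required properties. ∎
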